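\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cstar}{\mathbb C^\times}
\newcommand{\cC}{\mathcal C}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{note}{Note}[section]

\title{Bundle gerbes: finite-dimensional representatives of stable isomorphism classes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which stable isomorphism classes of bundle gerbes over a manifold $M$ contain a bundle gerbe built on a finite-dimensional fibre bundle. They correspond to the classes in $H^3(M,\Z)$ whose transgression to the based loop space is nilpotent. No assumption is made on $M$. The criterion is equivalent to vanishing on $\pi_3(M)$ together with a growth condition on the torsion of $\pi_2(M)$, and it also applies to bundle gerbes with connection and curving.

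\noindent AMS Classification scheme numbers: 55R65, 55R10, 55R35
\end{abstract}

\section{Introduction}
Bundle gerbes \cite{Mur} give a geometric form to integral cohomology in degree three. Murray and Stevenson \cite{MurSte} proved that the Dixmier-Douady class is a bijection from their stable isomorphism classes to $H^3(M,\Z)$, and found two standard representatives $(P,Y)$ in each class. In one, $Y$ comes from an open cover, so it is finite-dimensional but $Y\to M$ is seldom a fibration. In the other, $Y\to M$ is a fibration with the infinite-dimensional fibre $K(\Z,2)$.

Whether one can have both advantages at once was already considered in \cite{Mur}, and there are partial answers. It is possible for torsion classes, by a theorem of Serre \cite{Gro}, and for cup products \cite{Bry}. In the other direction Murray and Stevenson \cite{MurSte2} showed that if $Y\to M$ is a finite-dimensional fibre bundle with connected fibres then the Dixmier-Douady class vanishes on $\pi_3(M)$, so that it is zero in real cohomology when $M$ is simply connected. Roberts \cite{Rob} obtained further restrictions for lifting bundle gerbes. Gorokhovsky, Sullivan and Xie \cite{GorSulXie} treated the corresponding rational question, in all degrees, for commutative differential graded algebras.

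Here we give the complete answer over the integers. A stable isomorphism class has such a representative precisely when its transgression to the based loop space is nilpotent (Theorem \ref{th:main}). The dimension of the fibre is then bounded in terms of $\dim M$ and the order of nilpotence. This condition differs from both of those suggested by the earlier work. Vanishing on $\pi_3(M)$ is not sufficient, even for closed manifolds, and having finite order on the universal cover is not necessary.

Necessity is easy, and most of the paper is spent on sufficiency. We first solve a linear version of the problem, for local systems of chain complexes. We then realise the solution by a fibration, and finally make the fibration smooth. The plan of turning a periodicity into a fibration by killing obstructions one at a time is borrowed from Adem and Smith \cite{AdeSmi}.

\section{Finite bundle gerbes}
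Manifolds are smooth, Hausdorff, second countable and finite-dimensional, and $M$ is connected. We use the notation of \cite{MurSte}. A bundle gerbe $(P,Y)$ consists of a surjective submersion $\pi\colon Y\to M$ and a $\cstar$ bundle $P\to Y^{[2]}$ with an associative product. Its Dixmier-Douady class is $d(P)$. The following term is from \cite{MurSte2}.

\begin{definition}
A bundle gerbe $(P,Y)$ is {\em finite} if $Y\to M$ is a smooth fibre bundle with finite-dimensional fibre. We call $\xi\in H^3(M,\Z)$ {\em finite} if the corresponding stable isomorphism class contains a finite bundle gerbe.
\end{definition}

We recall a standard fact.

\begin{lemma}\label{lem:carry}
A surjective submersion $\pi\colon Y\to M$ carries a bundle gerbe with class $\xi$ if and only if $\pi^*\xi=0$.
\end{lemma}
\begin{proof}
The pull-back of $Y\to M$ to $Y$ has a section, so $\pi^*d(P)=0$. Conversely let $d(Q,Z)=\xi$ and let $T\to Y\times_MZ$ trivialise $\pi^{-1}(Q)$. Then $T^*_{(y_1,z)}\otimes T_{(y_2,z)}$ descends to a bundle gerbe $P$ on $Y$, and $\delta(T)=P\otimes Q$. Hence $d(P^*)=\xi$.
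\end{proof}

Regard a class $\xi\in H^3(X,\Z)$ as a map $X\to K(\Z,3)$. Looping it gives the {\em transgression} $\tau(\xi)\in H^2(\Omega X,\Z)$. Its homotopy fibre is a fibration $X_\xi\to X$ with fibre $K(\Z,2)$, which is the $B\cstar$ bundle of \cite{MurSte}.

Suppose that $\xi$ vanishes on $\pi_3(M)$, and let $\tilde M$ be the universal cover. The Hurewicz map $\pi_3(M)\to H_3(\tilde M)$ is onto, so the pull-back of $\xi$ to $\tilde M$ lies in
$$
\Ext(A,\Z)=H^3(K(A,2),\Z),\qquad A=\pi_2(M)=H_2(\tilde M).
$$
An element $\xi$ of $\Ext(A,\Z)$ restricts on the torsion subgroup $A_{\rm tors}$ to a character
$$
\lambda_\xi\in\Ext(A_{\rm tors},\Z)=\Hom(A_{\rm tors},\Q/\Z).
$$
Concretely, if $x$ is a cycle in $\tilde M$ and $qx=\partial c$, then $\lambda_\xi(x)=\xi(c)/q$. We write $|x|$ for the order of an element of a group.

\begin{theorem}\label{th:main}
For any connected manifold $M$ and $\xi\in H^3(M,\Z)$ the following are equivalent.
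\begin{enumerate}
\item $\xi$ is finite.
\item $\tau(\xi)$ is nilpotent in the ring $H^*(\Omega M,\Z)$.
\item $\xi$ vanishes on $\pi_3(M)$, and there are $\gamma\geq1$ and $\epsilon>0$ such that
$$
|\lambda_\xi(x)|\leq\gamma\,|x|^{1-\epsilon}\quad\text{for every torsion element $x$ of $\pi_2(M)$.}
$$
\end{enumerate}
\end{theorem}

\begin{proof}[Proof that (1) implies (2) and (2) implies (3)]
Let $\xi$ vanish on a bundle $Y\to M$ with fibre $F$. Then there are maps over $M$ from the path fibration to $Y$ and from $Y$ to $M_\xi$. On fibres they factor $\pm\tau(\xi)$ as $\Omega M\to F\to K(\Z,2)$. So $\tau(\xi)^n=0$ when $2n>\dim F$.

Now assume $\tau(\xi)^n=0$. Let $Z$ be $S^2$ or $S^1\cup_qe^2$, and let $f\colon\Sigma Z\to M$. Write $u\in H^2(Z,\Z)$ for the class corresponding to $f^*\xi$, and regard it as an element of $\Z$ or $\Z/q$. Multiplying $n$ copies of the adjoint of $f$ gives a map $Z^n\to\Omega M$. As $\tau(\xi)$ is a loop map, it pulls back to $\pm(u_1+\dots+u_n)$, where $u_i$ is $u$ on the $i$th factor. Taking $n$th powers gives $n!\,u^n=0$ in $H^{2n}(Z^n,\Z)=H^2(Z,\Z)^{\otimes n}$. For $Z=S^2$ this says that $\xi$ vanishes on $\pi_3(M)$. In the other case it says that for $x\in\pi_2(M)$
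\begin{equation}\label{eq:divides}
qx=0\ \text{ and }\ \lambda_\xi(x)=u/q\quad\Longrightarrow\quad q\mid n!\,u^n.
\end{equation}
Take $q=|x|$ and $g=\gcd(q,u)$. Then $q\mid n!\,g^n$, so $|\lambda_\xi(x)|=q/g\leq n\,q^{1-1/n}$.
\end{proof}

The remaining implication follows from two propositions. We use the simplicial model for $K(A,2)$, and $X^{(m)}$ denotes the $m$-skeleton of $X$. For an integer $r\geq2$ consider the following condition on $\xi\in\Ext(A,\Z)$:
\begin{equation}\label{eq:star}
|\lambda_\xi(x)|\leq|x|^{1-1/r}\quad\text{for all $x\in A$ of prime power order.}
\end{equation}
Call a space {\em small} if it is non-empty and has the homotopy type of a countable finite-dimensional CW complex.

\begin{proposition}\label{prop:fibration}
Let $A$ be countable, let $\xi\in\Ext(A,\Z)$ satisfy \eqref{eq:star}, and let $m\geq4$. Then a non-zero multiple of $\xi$ vanishes on the total space of a fibration over $K(A,2)^{(m)}$ with small fibre.
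\end{proposition}

\begin{proposition}\label{prop:smooth}
A fibration with small fibre over a connected manifold is fibre homotopy equivalent to a smooth fibre bundle with finite-dimensional fibre.
\end{proposition}

\begin{proof}[Proof that (3) implies (1)]
Choose $r\geq2$ with $2/r\leq\epsilon$. Choose $k_0\geq1$ whose $p$-part is at least $\gamma$ for every prime $p\leq\gamma^r$. Then $k_0\xi$ satisfies \eqref{eq:star}. Indeed, at the primes $p\le\gamma^r$ the factor $k_0$ absorbs $\gamma$, and at the others $\gamma\leq|x|^{1/r}$ for $x\neq0$.

The map $\tilde M\to K(\pi_2(M),2)$ factors through a skeleton. By the two propositions some $k\xi$, with $k\ge1$, vanishes on a finite-dimensional smooth fibre bundle $Y\to\tilde M$. The pull-back of $\xi$ to $Y$ is then a Bockstein, so it comes from a torsion class on a skeleton of $K(\Z/k,2)$, which is a finite complex. By Serre's theorem \cite[Th\'eor\`eme 1.6]{Gro}, a torsion class in $H^3$ of a finite complex is the lifting obstruction of a principal $PU(N)$ bundle. Hence $\xi$ vanishes on a smooth principal $PU(N)$ bundle $Y'\to Y$. Over a ball in $\tilde M$ this bundle is pulled back from the fibre of $Y$, so $Y'\to M$ is locally trivial. Now apply Lemma \ref{lem:carry}.
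\end{proof}

It remains to prove the two propositions. This occupies the next three sections.

\section{Bundle gerbes and local systems}
By a {\em system} on a space $X$ we mean a homotopy coherent local system of chain complexes, that is, a functor from the fundamental $\infty$-groupoid of $X$ to the derived $\infty$-category $D(\Z)$ \cite{Lur}. Cones, fibres, sums, products, $\otimes$ and $\Hom$ of systems are derived and are computed on stalks. We write $[E,E']$ for the homotopy classes of maps, and $H^k(X;E)=[\Z,E[k]]$.

Our spaces will be simply connected, and $H_i(E)$ denotes the homology of the stalk. The phrases `$E$ is bounded', `$E$ lies in degrees $[s,t]$' and `$E$ is killed by $q$' refer to these groups. We use three standard facts.
\begin{itemize}
\item An object of $D(\Z)$ is the sum of its shifted homology groups.
\item A bounded system is a finite extension of the constant systems $H_i(E)[i]$.
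\item If $X$ is finite-dimensional, the skeleta give a natural finite filtration of $H^k(X;E)$ whose $s$th quotient is a subquotient of $H^s(X,H_{s-k}(E))$. The same holds relative to a base point.
\end{itemize}

A class $\xi\in H^3(X,\Z)$ is a map $\Z\to\Z[3]$. Tensoring with a system $C$ gives a map $C\to C[3]$, which we also view as $\xi\cdot1\in H^3(X;\End C)$.

\begin{definition}
The system $C$ is {\em $\xi$-null} if $\xi\cdot1=0$.
\end{definition}

If $C$ is $\xi$-null then so are $C\otimes E$ and $\Hom(C,E)$. If also $C'$ is $\xi'$-null then $C\otimes C'$ is $(\xi+\xi')$-null. Working relative to a base point $x$, we see that $C$ is $\xi$-null precisely when $\xi\cdot1$ is in the image of
\begin{equation}\label{eq:boundary}
\partial\colon[C_x,C_x[2]]=H^2(x;\End C)\to H^3(X,x;\End C).
\end{equation}

\subsection{Multiplication maps}
Let $K=K(B,2)$, and let $\mu_k\colon K\to K$ be multiplication by $k$. It preserves skeleta.

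\begin{lemma}\label{lem:mult}
Let $\Pi$ be an abelian group and $i\leq m$.
\begin{enumerate}
\item If $e\Pi=0$ and $e^m\mid k$ then $\mu_k^*=0$ on $\tilde H^i(K,\Pi)$.
\item If $qB=0$ then $q^m$ kills $\tilde H^i(K,\Pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The endomorphisms of $C_*(K)$ in $D(\Z)$ form a ring under convolution, with unit $\mu_0$. The identity map is $1+I$, where $I$ is the projection onto reduced chains, and $\mu_k=(1+I)^k$. Any multiple of $I^j$ factors through a complex lying in degrees $\geq2j$, so it acts as zero on $H^i$ for $j>m$. Thus on $\tilde H^i$ we have $\mu_k^*=\sum_{j=1}^m\binom kj(I^j)^*$. Since $k$ divides $j\binom kj$, each of these binomial coefficients is divisible by $e$ when $e^m\mid k$. This proves (1).

If $qB=0$ then $(1+I)^q=1$. So $qI$ is a multiple of $I^2$, and $q^mI$ is a multiple of $I^{m+1}$. As $I$ acts as the identity on reduced cohomology, (2) follows.
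\end{proof}

Applying the lemma $m$ times to the skeletal filtration gives

\begin{lemma}\label{lem:multsys}
Let $E$ be a system on $K^{(m+1)}$ and $\beta\in H^3(K^{(m+1)},x;E)$.
\begin{enumerate}
\item If $E$ is killed by $e$ and $e^{m^2}\mid k$ then $\mu_k^*\beta$ vanishes on $(K^{(m)},x)$.
\item If $qB=0$ then $q^{m^2}\beta$ vanishes on $(K^{(m)},x)$.
\end{enumerate}
\end{lemma}

\subsection{Movable systems}
Let $X$ be a simply connected complex of dimension at most $m$, let $\xi\in H^3(X,\Z)$, and consider $\pi\colon X_\xi\to X$. Let $a$ generate $H^2(K(\Z,2),\Z)$. For a system $W$ on $X_\xi$ put
$$
h_i(W)=H_i(K(\Z,2);W),
$$
the homology of a fibre of $\pi$ with coefficients in $W$. These groups are the stalk homology of $\pi_!W$, where $\pi_!$ is left adjoint to $\pi^*$. Since $\pi^*\xi=0$, the projection formula shows that $\pi_!W$ is $\xi$-null.

Call $W$ {\em free} if it is bounded and $h_i(W)=0$ for large $i$. The model is the chain complex of a finite-dimensional space with a free circle action. Free systems are closed under shifts and cones, and under tensoring with bounded systems.

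\begin{lemma}\label{lem:free}
Let $W$ be free and lie in degrees $\leq t$. Then $h_i(W)=0$ for $i\geq t$, and $[W,E]=0$ for every bounded $E$ lying in degrees $>t+m$.
\end{lemma}
\begin{proof}
The Gysin sequence $h_{j+2}(W)\to h_j(W)\to H_{j+1}(W)$ embeds the top non-zero $h_j(W)$ in $H_{j+1}(W)$. This gives the first claim. It follows that $H_i(X_\xi;W)=0$ for $i\geq t+m$. By universal coefficients $[W,\Pi[k]]=0$ for every abelian group $\Pi$ and $k>t+m$, and $E$ is a finite extension of such systems.
\end{proof}

Fix an integer $q\geq0$. When $q=0$ the conditions involving $q$ below are vacuous.

\begin{definition}
Let $c\ge1$. A system $E$ on $X_\xi$ is {\em $c$-movable} if it lies in degrees $[-c,c]$ and, for every $N\geq0$, there is a map $E\to E_N$ with free fibre such that $E_N$ lies in degrees $[N,N+c]$ and is killed by $q^c$.
\end{definition}

The fibre of $E\to E_N$ lies in degrees $\leq N+c$. So Lemma \ref{lem:free} shows that
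\begin{equation}\label{eq:factor}
\text{any map from $E$ to a bounded system in degrees $>N+c+m$ factors through $E_N$.}
\end{equation}

\begin{lemma}\label{lem:movable}
The following systems are $c'$-movable, where $c'$ depends only on $c$ and $m$.
\begin{enumerate}
\item $\pi^*C$, if $C$ is $\xi$-null, lies in degrees $[-c,c]$ and is killed by $q^c$.
\item The tensor product of a $c$-movable system with a system in degrees $[-c,c]$.
\item Shifts by $\pm1$, arbitrary direct sums, cones and retracts of $c$-movable systems.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\pi^*(\xi\cdot1)$ has two null-homotopies, one because $\pi^*\xi=0$ and one because $C$ is $\xi$-null. Their difference is a map $y\colon\pi^*C\to\pi^*C[2]$. On the fibre over $x$, compare each with the null-homotopy pulled back from $x$. This gives $y=\pm a+\alpha$, where $\alpha\colon C_x\to C_x[2]$ is constant. Now $\alpha$ commutes with $a$ and is nilpotent, since $C_x$ is bounded, while $a$ is bijective on $h_i(\pi^*C)$ for large $i$. So $y$ has free fibre, and the maps $y^j\colon\pi^*C\to\pi^*C[2j]$ prove (1).

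For (2), tensor the map $E\to E_{N+c}$ with the second system. Shifts are clear, and sums follow from the uniform bound in Lemma \ref{lem:free}. Given $E\to E'$, put $N'=N+c+m+1$. By \eqref{eq:factor} there is a compatible map $E_N\to E'_{N'}$, and the induced map of cones has free fibre. This deals with cones.

Finally, a retract of $E$ with idempotent $e$ is the telescope of $e$ \cite{BokNee}. This is the cone of a self-map of a countable sum of copies of $E$, so it is covered by the previous cases.
\end{proof}

\section{Null systems on Eilenberg-Mac Lane spaces}
We now construct bounded $\xi$-null systems in three steps. Throughout, $m\geq4$ and $r\geq2$. What matters in the first two steps is that the bounds do not depend on the group.

\subsection{Cyclic groups}
Let $b$ be the generator of $H^3(K(\Z/q,2),\Z)$ with $\lambda_b(1)=1/q$.

\begin{proposition}\label{prop:cyclic}
There is $c=c(m,r)$ with the following property. If $q\mid u^r$ then there is a $ub$-null system $C$ on $K(\Z/q,2)^{(m)}$, lying in degrees $[0,c]$, such that $H_0(C)=\Z$ and $q^cH_i(C)=0$ for $i>0$.
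\end{proposition}
\begin{proof}
Put $X=K(\Z/q,2)^{(m)}$ and $\xi=ub$. In this proof `constant' applied to a number means depending only on $m$ and $r$. As $q\xi=0$, there is $z\in H^2(X_\xi,\Z)$ restricting to $qa$ on the fibre. Let $W$ be the fibre of $z\colon\Z\to\Z[2]$. It lies in degrees $[0,1]$, and
$$
h_0(W)=\Z,\qquad h_i(W)=\Z/q\ \text{ for odd $i>0$},\qquad h_i(W)=0\ \text{ otherwise}.
$$

Put $k=2m+2$. We claim that $q^k[W,E]=0$ for any bounded $E$ in degrees $>m$. We have $[W,E]=H^0(X;\pi_*\Hom(W,E))$, and the stalk of $\pi_*\Hom(W,E)$ is the cone of $qa$ acting on the cochains of $K(\Z,2)$ with coefficients in $E$. For $s\leq m$ we have $H_s(E)=0$. So by the Gysin sequence $a\colon H^{-s-2}\to H^{-s}$ is onto and $a\colon H^{-s-1}\to H^{-s+1}$ is injective on the cohomology of these cochains. Hence $H_s$ of the stalk is killed by $q^2$, and the skeletal filtration gives the claim.

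An abelian group killed by $u$ is $\xi$-null as a constant system. The groups $\Z/q^k$ and $\Z/q^{k+1}$ are extensions of at most $r(k+1)$ such groups. By Lemma \ref{lem:movable},
$$
U=W\otimes\Z/q^k\quad\text{and}\quad U'=W\otimes\Z/q^{k+1}
$$
are $c_1$-movable for a constant $c_1$. For large odd $i$ the natural map $W\to U$ is bijective on $h_i$. For large even $i$ we have $h_i(U')\cong h_{i-1}(W)\cong h_i(U)$, and the reduction $U'\to U$ induces multiplication by $q$, which is zero.

By the claim, $W\to U'\to U'_{m+1}$ factors through a map $g\colon U\to U'_{m+1}$. Let $N$ be a sufficiently large constant and write $\iota\colon U\to U_N$ for the given map. By \eqref{eq:factor}, $U'\to U\to U_N$ factors through a map $g'\colon U'_{m+1}\to U_N$. Put $\eta=g'g$. Then $\eta$ and $\iota$ agree on $W$, so $\eta=\iota$ on $h_i$ for large odd $i$. For large even $i$ the map $g'$ is zero on $h_i$, and hence so is $\eta$.

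By \eqref{eq:factor} again, $\iota$ and $\eta$ factor through maps $U_2\to U_N$, which we denote by the same letters. Let $T$ be the cone of
$$
\iota-\sigma\eta\colon\bigoplus_{j\geq0}U_2\to\bigoplus_{j\geq0}U_N,
$$
where $\sigma$ raises the index $j$ by one. For large $i$ the map $\iota$ is bijective on $h_i$, so $h_i(T)$ is the direct limit of $\iota^{-1}\eta$ acting on $h_i(U_2)$. This limit is $h_i(U_2)$ for odd $i$ and zero for even $i$. Hence the map $W\to U\to U_N\to T$, through the summand $j=0$, has a free fibre $W'$.

The system $T$ lies in degrees $[2,c_2]$ and is killed by $q^{c_2}$, for a constant $c_2$. So $h_0(W')=\Z$. By Lemma \ref{lem:free}, $h_i(W')=0$ for $i\geq c_2$. For $i>0$ the sequence $h_{i+1}(T)\to h_i(W')\to h_i(W)$ shows that $h_i(W')$ is killed by a constant power of $q$. Take $C=\pi_!W'$.
\end{proof}

\subsection{Finitely generated groups}
Tensoring together one such system for each cyclic summand would lose the bound on degrees. Instead we replace a product of Eilenberg-Mac Lane spaces by a wedge, and use the same stalk on every summand of the wedge.

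\begin{lemma}\label{lem:wedge}
Let $K_j=K(\Z/q_j,2)$ for $0\leq j\leq t$, and let $\rho_j$ be a multiple of $(q_0\cdots q_{j-1})^{m^3}$. There is a map $(\prod K_j)^{(m)}\to\bigvee K_j^{(m)}$ inducing $\bigoplus\rho_j$ on $\pi_2$.
\end{lemma}
\begin{proof}
Let $K'=\prod_{j>0}K_j$. The obstructions to extending a self-map of $K_0\vee K'$ over the $m$-skeleton of $K_0\times K'$ lie in groups
$$
H^s(K_0\times K',K_0\vee K';\Pi)\cong\bigoplus_{i+i'=s}\tilde H^{i'}(K',\tilde H^i(K_0,\Pi)),\qquad s\leq m.
$$
The isomorphism is natural in $K'$. By both parts of Lemma \ref{lem:mult}, $1\times\mu_k$ acts as zero on these groups for $k=q_0^{m^2}$. Start with the identity of the wedge, and precompose with $1\times\mu_k$ each time an obstruction is met. This shows that $1\vee\mu_k$ extends for $k=q_0^{m^3}$. Repeat the argument for $K'$, and so on. Finally compose with a wedge of multiplication maps.
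\end{proof}

\begin{proposition}\label{prop:fg}
There is $c=c(m,r)$ with the following property. If $A$ is finitely generated and $\xi\in\Ext(A,\Z)$ satisfies \eqref{eq:star}, then there is a $\xi$-null system $C$ on $K(A,2)^{(m)}$, lying in degrees $[0,c]$, such that $\Z$ is a direct summand of $H_0(C)$.
\end{proposition}
\begin{proof}
{\em Separating the scales.} We may assume $A_{\rm tors}\neq0$. Let $\theta$ be the product of the primes dividing its order, and put $u_i=\theta^{2^i}$ and $q_i=u_i^{2r}$ for $i\geq0$. Write $A$ as a sum of cyclic groups of infinite or prime power order. Suppose that $x$ generates a summand of order $p^n$ and that $|\lambda_\xi(x)|=p^{n-s}$. Then $n\leq rs$ by \eqref{eq:star}. Choose $i$ with $2^i\leq s<2^{i+1}$. Then $p^n\mid q_i$, and $\lambda_{u_ib_i}$ maps the subgroup of order $p^n$ in $\Z/q_i$ onto a group containing $\lambda_\xi(x)$. Hence $\xi$ is the pull-back of a finite sum $\sum u_ib_i$ under a homomorphism $A\to\bigoplus\Z/q_i$, and it is enough to treat this sum.

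Let $c_0$ be the constant $c(m+1,4r)$ of Proposition \ref{prop:cyclic}. Put $\ell=2c_0m^3$, and choose $\nu$ with $2^\nu\geq12r\ell$. Split the sum according to the residue of $i$ modulo $\nu$. We can treat the $\nu$ parts separately and tensor the results, since $\nu$ depends only on $m$ and $r$. After renumbering we therefore have
$$
\xi=\sum_{j=0}^tu_jb_j,\qquad u_{j+1}=u_j^{2^\nu},\qquad q_j=u_j^{2r}.
$$
Put $\rho_0=1$, $\rho_j=q_{j-1}^\ell$ and $v_j=u_j/\rho_j^3$. Then $v_j$ is an integer and $u_j\mid v_j^2$, so $q_j\mid v_j^{4r}$. Also $q_0\cdots q_{j-1}$ divides $q_{j-1}^2$, so Lemma \ref{lem:wedge} applies. It is thus enough to find a system on $\bigvee K_j^{(m)}$ which is null for $\sum\rho_j^2v_jb_j$.

{\em A common stalk.} Proposition \ref{prop:cyclic} gives $v_jb_j$-null systems $C_j$ on $K_j^{(m+1)}$. Let $\kappa_0$ be an infinite cardinal at least as large as all their homology groups, and let $\kappa=2^{\kappa_0}$. Let $\Gamma$ be the direct sum of $\kappa$ copies of every cyclic group, including $\Z$. Put
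$$
D'=\bigoplus_{i=0}^{c_0}\Gamma[i],\qquad D''=\bigoplus_{i=c_0+1}^{2c_0+1}\Gamma[i],\qquad D=D'\oplus D'',
$$
and
$$
D_j=(C_j\otimes D')\oplus\Hom(C_j,D'').
$$
The stalk of $D_j$ is the sum of $D$ and a complex in degrees $[0,2c_0+1]$ whose homology has bounded exponent and cardinality at most $\kappa$. By Pr\"ufer's theorem a group of bounded exponent is a sum of cyclic groups, so $\Gamma$ absorbs this homology. We may therefore identify the stalk of every $D_j$ with $D$.

Let $\partial_j$ be the map \eqref{eq:boundary} for $D_j$. The group $[C_{j,x},C_{j,x}[2]]$ is a product of groups $\Hom(H_i,H_{i-2})$ and $\Ext(H_i,H_{i-1})$ with $i>0$, so it is killed by $q_j^{c_0}$. Applying the natural unit-preserving map $\End C_j\to\End D_j$, we obtain $\alpha_j\in[D,D[2]]$ with
$$
\partial_j\alpha_j=v_jb_j\cdot1,\qquad q_j^{c_0}\alpha_j=0.
$$

{\em Gluing.} Pull $D_j$ back along $\mu_{\rho_j}\colon K_j^{(m)}\to K_j^{(m+1)}$, and glue the results at the base point. This gives a system $C$ on the wedge with stalk $D$. The $j$th component of its map \eqref{eq:boundary} is $\partial_j'=\mu_{\rho_j}^*\partial_j$. Put $\alpha=\sum\rho_i\alpha_i$. We evaluate $\partial'_j$ on each term.
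\begin{itemize}
\item For $i=j$ we get $\partial_j'(\rho_j\alpha_j)=\rho_j^2v_jb_j\cdot1$.
\item For $i>j$ we have $q_j^{m^2}\mid\rho_i$, so $\partial_j'(\rho_i\alpha_i)=0$ by Lemma \ref{lem:multsys}(2).
\item For $i<j$ the element $\alpha_i$ is killed by $e=q_{j-1}^{c_0}$. It therefore lifts to $H^2(x;E)$, where $E=\Hom(\Z/e,\End D_j)$. Now $E$ is killed by $e$ and $e^{m^2}\mid\rho_j$, so $\partial_j'\alpha_i=0$ by Lemma \ref{lem:multsys}(1).
\end{itemize}
Hence $\partial\alpha=\sum\rho_j^2v_jb_j\cdot1$, and $C$ is the required system.
\end{proof}

\subsection{Countable groups}
We now take $q=0$ in the definition of movable.

\begin{proposition}\label{prop:unit}
Let $A$ be countable, let $\xi\in\Ext(A,\Z)$ satisfy \eqref{eq:star}, and let $X=K(A,2)^{(m)}$. Then the constant system $\Z$ on $X_\xi$ is $c$-movable for some $c$.
\end{proposition}
\begin{proof}
Write $A$ as an increasing union of finitely generated subgroups $A_j$. Then $X$ is the union of the complexes $X_j=K(A_j,2)^{(m)}$. On $X_j$ choose a system $C_j$ as in Proposition \ref{prop:fg}, together with a null-homotopy of $\xi\cdot1$. On $X_k$ form the cone of
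$$
\bigoplus_{j\geq k}C_j\to\prod_{j\geq k}C_j,
$$
with its induced null-homotopy. Omitting the term $j=k$ is an equivalence from this cone to the restriction of the next one, and it respects the null-homotopies. So the cones glue to a $\xi$-null system $C$ on $X$. It is bounded, because the bound in Proposition \ref{prop:fg} is uniform.

Let $\Z^*=\prod\Z/\bigoplus\Z$. The summands $\Z$ of the groups $H_0(C_j)$ give maps $\Z\to C_x\to\Z^*$ whose composite is the diagonal. The first map factors through the unit $\Z\to\End C_x$. The diagonal is injective and has torsion-free cokernel, so it remains injective on homology after tensoring with any complex. The same is therefore true of the unit.

We finish with a nilpotence argument of a familiar kind \cite{Chr,Mat}. Let $J$ be the fibre of $\Z\to\End C$. In the triangle
$$
J^{\otimes(k+1)}\to J^{\otimes k}\to\End C\otimes J^{\otimes k}
$$
the second map is injective on stalk homology, so the first is zero on it. As $\Ext^2_\Z=0$, a composite of two such maps is null on stalks. By induction over skeleta, a composite of $m+1$ maps which are null on stalks is null. Thus $J^{\otimes(2m+2)}\to\Z$ is null, and $\Z$ is a retract of its cone. That cone is a finite extension of the bounded $\xi$-null systems $\End C\otimes J^{\otimes k}$. Pull back to $X_\xi$ and apply Lemma \ref{lem:movable}.
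\end{proof}

\section{Local systems and fibre bundles}

\subsection{Fibrations with small fibre}
Let $\cC$ be the class of abelian groups of bounded exponent. It is an acyclic ideal of abelian groups, so the relative Hurewicz theorem modulo $\cC$ holds \cite[\S9.6]{Spa}. In particular, for a $2$-connected pair of simply connected spaces, if the relative homology groups lie in $\cC$ up to some degree then so do the relative homotopy groups.

\begin{proof}[Proof of Proposition \ref{prop:fibration}]
Let $X=K(A,2)^{(m+1)}$. By Proposition \ref{prop:unit} the system $\Z$ on $X_\xi$ is $c$-movable for some $c$. Put $N=c+m+7$ and $d=N+c$, and let $W$ be the fibre of $\Z\to\Z_N$. Then $H_0(W)=\Z$, the rest of $W$ lies in degrees $\geq N-1$, and $h_i(W)=0$ for $i\geq d$.

{\em A fibration with a gap.} For $y\in X_\xi$ let $\Phi_y$ be the component of $\Omega^\infty W_y$ corresponding to $1\in H_0(W)$. These spaces are $(N-2)$-connected, and they form a fibration $Y'\to X_\xi$. The counit gives a map of systems $C_*(\Phi)\to W$. It is an isomorphism on $H_0$, and in positive degrees it is left inverse to the Hurewicz map of $\Phi_y$. By the Freudenthal theorem and the finiteness of the positive stable stems, that Hurewicz map is an isomorphism modulo $\cC$ in degrees $\leq2N-4$. So the cone of $C_*(\Phi)\to W$ has stalk homology in $\cC$ in these degrees, and the same is true of its groups $h_i$.

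Let $F'$ be the fibre of $Y'\to X$. It is simply connected and $H_i(F')=h_i(C_*(\Phi))$. Hence
$$
H_i(F')\in\cC\quad\text{for } d\leq i\leq2N-5=d+m+2.
$$
Note that $\xi$ vanishes on $Y'$.

{\em Truncating the fibre.} By homology decomposition \cite[\S4.H]{Hat} there is a map $F\to F'$, from a simply connected complex of dimension at most $d+1$, which is an isomorphism on $H_i$ for $i\leq d$ and has $H_i(F)=0$ for $i>d$. Then $\pi_i(F',F)\in\cC$ for $i\leq d+m+2$.

Let $\G'$ be the identity component of $\Map(F',F')$, and let $\G$ be the identity component of the homotopy pull-back
$$
\Map(F,F)\times^h_{\Map(F,F')}\Map(F',F').
$$
The space $B\G$ classifies maps of fibrations modelled on $F\to F'$. Let $\Psi$ be the homotopy fibre of $B\G\to B\G'$. It is connected and simple, because both classifying spaces are simply connected. We claim that $\pi_j(\Psi)\in\cC$ for $j\leq m$.

For $j\geq2$, the group $\pi_j(\Psi)$ is $\pi_{j-1}$ of the space of lifts of $F\to F'$ to $F$. It has a finite filtration by subquotients of the groups $H^s(F,\pi_{s+j}(F',F))$ with $s\leq d+1$, and these lie in $\cC$.

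For $j=1$, the group is the cokernel of $\pi_1(\G)\to\pi_1(\G')$. A loop in $\G'$ lifts if the corresponding map $S^1\times F\to F'$ compresses into $F$ relative to $*\times F$. The obstructions lie in $H^s(S^1\times F,*\times F;\pi_s(F',F))$ with $s\leq d+2$. These groups are in $\cC$, and the self-map of degree $k$ of $S^1$ acts on them as multiplication by $k$. So a fixed power of every loop lifts. This proves the claim.

The fibration $Y'$ is classified by a map $X\to B\G'$. The obstructions to lifting it to $B\G$ over $X^{(m)}$ lie in the groups $H^{j+1}(K(A,2),\pi_j(\Psi))$ with $j<m$. By Lemma \ref{lem:mult}(1) we can remove each in turn by precomposing with a multiplication map. We obtain $k\geq1$ and a fibration over $K(A,2)^{(m)}$, with fibre $F$, which maps to $\mu_k^*Y'$. The class $\mu_k^*\xi=k\xi$ vanishes on its total space.

{\em Countability.} Write this fibration as the Borel construction on a simplicial set $S\simeq F$, acted on by the Kan loop group of the base. This group is countable, so every countable subset of $S$ lies in a countable invariant subcomplex. Choose an increasing sequence of non-empty countable invariant subcomplexes such that each inclusion is trivial on $\pi_0$, on fundamental groups and on $H_i$ for $i>d$. Their union is countable and simply connected and has no homology above degree $d$, so it is small. Its Borel construction maps to that of $S$, and is the required fibration.
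\end{proof}

\subsection{Smoothing}
Proposition \ref{prop:smooth} is a form of the open fibre smoothing theorem of Casson and Gottlieb \cite{CasGot}. Since we need non-compact bases and fibres of infinite type, we include a proof. It uses Mazur's repetition argument \cite{Maz}.

\begin{lemma}\label{lem:mazur}
Let $Y$ and $Y'$ be smooth fibre bundles over a manifold $U$, of the same finite dimension and with trivial vertical tangent bundles. If $f\colon Y\to Y'$ is a fibre homotopy equivalence then, for large $k$, $f\times1$ is fibre homotopic to a diffeomorphism $Y\times\R^k\to Y'\times\R^k$ over $U$.
\end{lemma}
\begin{proof}
All maps, homotopies and tubular neighbourhoods are smooth and over $U$. Put $V=Y\times\R^k$ and $V'=Y'\times\R^k$, where $k$ is large, and choose an embedding $i\colon Y\to\R^k$. The normal bundle of $(f,i)\colon Y\to V'$ is stably trivial and of rank greater than $\dim Y$, so it is trivial. A tubular neighbourhood gives an open embedding $\phi\colon V\to V'$ homotopic to $f\times1$. A homotopy inverse of $f$ gives $\psi\colon V'\to V$ in the same way.

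Multiply $V$, $V'$, $\phi$ and $\psi$ by a further copy of $\R^k$, keeping the notation, and put $g=\psi\phi$. The restriction of $g$ to $Y\times0$ is isotopic to the inclusion. To see this, slide the new coordinate from $0$ to $i(y)$, perform a homotopy in the old coordinates, and slide back. Take a tubular neighbourhood of this isotopy and use the uniqueness of tubular neighbourhoods \cite[\S4.5]{Hir}. We obtain an isotopy $g_t$ of open embeddings $V\to V$ such that $g_1=g$ and $g_0$ is a vector bundle automorphism. The same applies to $\phi\psi$.

Let $V_\infty$ be the direct limit of $V\to V'\to V\to\cdots$. We show that the inclusion of the first copy of $V$ is homotopic to a diffeomorphism. Let $N_j$ be a compact exhaustion of $V$, and put $\Theta_1=1$ and $L_0=\emptyset$. Given a diffeomorphism $\Theta_j$ of $V$, choose a compact set $L_j$ whose interior contains $g(L_{j-1})$, $\Theta_j^{-1}(N_j)$ and $g^s(N_j)$ for $0\leq s<j$. Cutting off a vertical vector field gives an isotopy $G_{j,t}$ of diffeomorphisms of $V$ which starts at $g_0$ and agrees with $g_t$ on $L_j$. Put $\Theta_{j+1}=\Theta_jG_{j,1}^{-1}$.

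Then $\Theta_{j+1}g=\Theta_j$ on $L_j$. The interiors of the $L_j$, taken in the $j$th copy of $V$, exhaust $V_\infty$, and their images under the $\Theta_j$ exhaust $V$. So the $\Theta_j$ define a diffeomorphism $\Theta\colon V_\infty\to V$. The homotopy $\Theta_jG_{j,t}^{-1}g_tg^{j-1}$ joins $\Theta_jg^{j-1}$ to $\Theta_{j+1}g^j$ and is stationary on $N_j$. The infinite concatenation of these homotopies is therefore continuous, and joins the identity to $\Theta|_V$. Thus the inclusion of $V$ is homotopic to $\Theta^{-1}$.

In the same way the inclusion of $V'$ is homotopic to a diffeomorphism. Hence so is $\phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Let $E\to M$ be the fibration. Its fibre is homotopy equivalent to an open subset $F_0$ of a Euclidean space. Using open stars in a barycentric subdivision, cover $M$ by finitely many open sets $U_i$, each a disjoint union of contractible sets. Over $U_i$ the fibration is equivalent to $U_i\times F_0$.

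Suppose that we have a smooth model $Y$ over $U=U_0\cup\dots\cup U_{i-1}$. Replace $Y$ by the total space of a complement to its vertical tangent bundle. The result is still a smooth fibre bundle over $U$, and its vertical tangent bundle is trivial. Multiply $Y$ and $U_i\times F_0$ by suitable Euclidean spaces. By Lemma \ref{lem:mazur} we can then glue them over $U\cap U_i$, by a diffeomorphism which commutes up to fibre homotopy with their maps to $E$. Using this homotopy and a partition of unity, we get a map from the glued bundle to $E$. It is a homotopy equivalence on fibres, and hence a fibre homotopy equivalence \cite{Dol}. The result follows by induction on $i$.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{Finite bundle gerbes with connection}
It was shown in \cite{MurSte} that bundle gerbes with connection and curving are classified, up to stable isomorphism, by the Deligne cohomology group
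$$
H^2(M,\underline{\cstar}\to\Omega^1\to\Omega^2).
$$
The extra data introduce no new obstruction.

\begin{theorem}
A Deligne class is represented by a finite bundle gerbe with connection and curving if and only if the transgression of its Dixmier-Douady class is nilpotent.
\end{theorem}
\begin{proof}
Necessity is part of Theorem \ref{th:main}. For the converse, choose a finite bundle gerbe with the right Dixmier-Douady class and give it any connection and curving. Its Deligne class differs from the given one by a class with zero Dixmier-Douady class. As the sheaves of forms are fine, this difference has a representative $(1,0,\beta)$ with $\beta$ a two-form on $M$. Adding $\pi^*\beta$ to the curving removes it.
\end{proof}

\section{Classifying theory for finite bundle gerbes}
The classifying theory of \cite{MurSte} represents $\xi$ on the $B\cstar$ bundle $M_\xi$. When $\xi$ is finite this bundle has arbitrarily good finite-dimensional approximations.

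\begin{theorem}\label{th:connected}
Suppose that $\tau(\xi)$ is nilpotent. For every $k$ there is a finite bundle gerbe $(P,Y)$ with class $\xi$ and a $k$-connected map $Y\to M_\xi$ over $M$. In particular the fibres of $Y$ may be taken to be simply connected.
\end{theorem}
\begin{proof}
Choose a finite-dimensional bundle with fibre $F$ on which $\xi$ vanishes, and lift its projection to $M_\xi$. The homotopy fibre of the lift is a circle bundle $\hat F$ over $F$. Convert the lift to a fibration and form its $(k+1)$-fold fibrewise join over $M_\xi$. The join maps to $M_\xi$ by a $k$-connected map. Its fibre over $M$ is the homotopy quotient of the join of $k+1$ copies of $\hat F$ by the circle. This is a finite homotopy colimit of the manifolds $\hat F^j/S^1$, so it is small. Apply Proposition \ref{prop:smooth} and Lemma \ref{lem:carry}.
\end{proof}

We saw that a fibre of dimension less than $2n$ forces $\tau(\xi)^n=0$. There is also a bound in the other direction.

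\begin{theorem}\label{th:uniform}
For all $m$ and $n$ there is a number $f(m,n)$ such that, if $\dim M\leq m$ and $\tau(\xi)^n=0$, then $\xi$ is the class of a finite bundle gerbe whose fibre has dimension at most $f(m,n)$.
\end{theorem}
\begin{proof}
Otherwise there is a sequence $(M_j,\xi_j)$ satisfying the hypotheses for which the least fibre dimension tends to infinity. The wedge $\bigvee\tilde M_j$ is small, so it is homotopy equivalent to a manifold $M'$. Let $\xi'\in H^3(M',\Z)$ restrict to $\xi_j$ on each $\tilde M_j$. It vanishes on $H_3(M')=\bigoplus H_3(\tilde M_j)$.

For fixed $q$ the integers $u$ with $q\mid n!\,u^n$ form an ideal. So \eqref{eq:divides} passes from the groups $\pi_2(M_j)$ to their direct sum $\pi_2(M')$, and $\xi'$ satisfies condition (3) of Theorem \ref{th:main}. It therefore vanishes on a finite-dimensional fibre bundle over $M'$. Pull this back to each $\tilde M_j$ and project to $M_j$. The resulting bundles all have the same fibre dimension, a contradiction.
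\end{proof}

\begin{note}
We have not determined the best value of $f(m,n)$. The bound does not involve the order of $\xi$, whereas a class carried by a $PU(N)$ bundle must have order dividing $N$.
\end{note}

\subsection{Examples}
First let $M$ be a simply connected open manifold homotopy equivalent to $\bigvee_{k\geq1}S^2\cup_{2^k}e^3$, so that $H^3(M,\Z)=\prod\Z/2^k$. Let $\xi=(2^{s_k})$ with $0\leq s_k\leq k$. On the $k$th generator of $\pi_2(M)$ the character $\lambda_\xi$ has order $2^{k-s_k}$. Condition (3) therefore gives
$$
\xi\text{ is finite}\quad\Longleftrightarrow\quad\liminf_{k\to\infty}s_k/k>0.
$$
For $s_k=\lfloor k/2\rfloor$ we obtain a finite bundle gerbe whose class has infinite order, although the base and, by Theorem \ref{th:connected}, the fibre are simply connected. So the conclusion of \cite{MurSte2} that such classes are torsion must in general be read as vanishing in real cohomology. The two statements agree when $H_2(M)$ is finitely generated.

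Second, we show that the growth condition is needed even for closed manifolds. Let $\pi_1(S^1\vee S^1\vee S^2)$ be freely generated by $s$ and $t$, and let $y$ be the class of $S^2$. Form $X$ by attaching three-cells $e_1$ and $e_2$ along $(2t-1)y$ and $(s-1)y$. Let $\xi$ be the class of the cochain with $\xi(e_1)=0$ and $\xi(e_2)=1$.

A three-cycle of $\tilde X$ has the form $\alpha e_1+\beta e_2$, with $\alpha(2t-1)+\beta(s-1)=0$ in the group ring. Let the free group act on $\Q v\oplus\Q w$ by fixing $w$ and setting $tv=v/2$ and $sv=v+w$. Applying the relation to $v$ shows that $\beta$ has augmentation zero. So $\xi$ vanishes on $\pi_3(X)$.

On the other hand, $x_k=(s-1)t^ky$ satisfies
$$
2^kx_k=\partial\Big(e_2+(s-1)\sum_{i<k}(2t)^ie_1\Big).
$$
Hence $\lambda_\xi(x_k)=2^{-k}$, and $|\lambda_\xi(x_k)|=|x_k|=2^k$. Let $M$ be the double of a compact regular neighbourhood of $X$ in a Euclidean space. It is a closed manifold which retracts onto $X$. The pull-back of $\xi$ to $M$ vanishes on $\pi_3(M)$, but its stable isomorphism class contains no finite bundle gerbe.

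\begin{thebibliography}{99}

\bibitem{AdeSmi} A. Adem and J. H. Smith, Periodic complexes and group actions, {\em Ann. of Math.} 154 (2001), 407--435.

\bibitem{BokNee} M. B\"okstedt and A. Neeman, Homotopy limits in triangulated categories, {\em Compositio Math.} 86 (1993), 209--234.

\bibitem{Bry} J.-L. Brylinski, {\em Loop spaces, characteristic classes and geometric quantization}, Birkh\"auser, 1993.

\bibitem{CasGot} A. Casson and D. H. Gottlieb, Fibrations with compact fibres, {\em Amer. J. Math.} 99 (1977), 159--189.

\bibitem{Chr} J. D. Christensen, Ideals in triangulated categories: phantoms, ghosts and skeleta, {\em Adv. Math.} 136 (1998), 284--339.

\bibitem{Dol} A. Dold, Partitions of unity in the theory of fibrations, {\em Ann. of Math.} 78 (1963), 223--255.

\bibitem{GorSulXie} A. Gorokhovsky, D. Sullivan and Z. Xie, Generalized Euler classes, differential forms and commutative DGAs, arXiv:1704.04308.

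\bibitem{Gro} A. Grothendieck, Le groupe de Brauer I, in {\em Dix expos\'es sur la cohomologie des sch\'emas}, North-Holland, 1968.

\bibitem{Hat} A. Hatcher, {\em Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Hir} M. W. Hirsch, {\em Differential topology}, Springer, 1976.

\bibitem{Lur} J. Lurie, {\em Higher algebra}, 2017.

\bibitem{Mat} A. Mathew, The Galois group of a stable homotopy theory, {\em Adv. Math.} 291 (2016), 403--541.

\bibitem{Maz} B. Mazur, Stable equivalence of differentiable manifolds, {\em Bull. Amer. Math. Soc.} 67 (1961), 377--384.

\bibitem{Mur} M. K. Murray, Bundle gerbes, {\em J. London Math. Soc.} 54 (1996), 403--416.

\bibitem{MurSte} M. K. Murray and D. Stevenson, Bundle gerbes: stable isomorphism and local theory, {\em J. London Math. Soc.} 62 (2000), 925--937.

\bibitem{MurSte2} M. K. Murray and D. Stevenson, A note on bundle gerbes and infinite-dimensionality, {\em J. Aust. Math. Soc.} 90 (2011), 81--92; arXiv:1007.4922.

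\bibitem{Rob} D. M. Roberts, Many finite-dimensional lifting bundle gerbes are torsion, arXiv:2104.07936.

\bibitem{Spa} E. H. Spanier, {\em Algebraic topology}, McGraw-Hill, 1966.

\end{thebibliography}

\end{document}
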